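\documentclass[10pt,a4paper,reqno]{article}
\usepackage{fullpage}
\usepackage{mathtools,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\dr}{\partial}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
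\newcommand{\op}{\mathrm{op}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\pth}[1]{\left(#1\right)}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Effective dynamics for a semilinear Klein-Gordon system:\\ a proof without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Suzzoni, Stingo and Touati derived the effective dynamics of the correlations for two quadratically coupled Klein-Gordon equations with Gaussian data, on a torus of size $L$ and up to times $\de\e^{-2}$, where $\e=L^{-1/\beta}$ is the coupling constant and $\de$ does not depend on $L$. We give a short proof of their theorem which uses no Feynman diagrams. Each term of the Dyson series is estimated, by induction, through the operator norm of its derivative with respect to the data. The induction closes thanks to a form of the matrix Khintchine inequality with no logarithmic loss, and the same bound on the derivative identifies the limit. The proof covers every dimension and every $\beta>0$, and describes each Fourier mode in mean square.
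\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivations}

The purpose of this article is to give a simpler proof of the main theorem of \cite{dSST25}. We first recall where that theorem stands, then the origin of the tools we use.

\subsubsection{Wave turbulence and trivial resonances}

Wave turbulence looks for closed equations for the correlations of weakly interacting random waves. Rigorous results which reach the timescale of the limiting equation, such as \cite{LS11,DH23}, expand the solution in powers of the data and compute expectations as sums over pairings. The number of pairings grows factorially with the order, and most of the work goes into showing that few of them matter.

De Suzzoni, Stingo and Touati \cite{dSST25} carried out such a programme for a Klein-Gordon system whose trivial resonances do not cancel, and drive a nonlinear dynamics on the timescale $\e^{-2}$. Zahedi \cite{Zah26} adapted their strategy to a quintic Schr\"odinger system. To our knowledge, the diagrammatic proof of \cite{dSST25} is so far the only proof of their theorem.

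\subsubsection{Concentration in place of diagrams}

Functional inequalities have replaced diagrams in several neighbouring problems. Derivatives with respect to the randomness, combined with Poincar\'e inequalities, are used for mean-field particle systems in \cite{Due21} and for singular stochastic equations in \cite{LOTT24}. Closer to us, Black, Drogin and Hern\'andez \cite{BDH25} bound the Dyson series of a \emph{linear} random Schr\"odinger equation, up to logarithms, with the matrix Khintchine inequality of Lust-Piquard and Pisier \cite{LPP91}. Iterating that inequality, an idea going back to \cite{HP93}, gives the random tensor estimates of \cite{DNY22}, see \cite{Kan25}.

Our two probabilistic lemmas are variants of known ones, and both are proved in full. Lemma \ref{lem wick} iterates the Maurey--Pisier inequality \cite{Pis86} in the manner of \cite{AW15,ALM21}. It is phrased with Wick products of non-Gaussian variables, whose use in kinetic theory is developed in \cite{LM16}. Lemma \ref{lem khintchine} follows the proof of the matrix Khintchine inequality by integration by parts \cite{Tro18}, but keeps the row and column variances apart, as is done in \cite{HT99}. A different mechanism for removing the logarithm from this inequality is found in \cite{BBvH23}.

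\subsubsection{Presentation of the result}

From \cite{dSST25} we keep the formulation of the problem, the truncation of the Dyson series at order $\ln L$ (as in \cite{DH23}), and the idea of treating separately the interactions in which two frequencies nearly cancel. None of their estimates is used. Our proof needs no trees, couplings, bushes or spanning trees, no expansion of the iterates of the linearized operator, and no classification of resonant couplings. Their place is taken by the two lemmas just mentioned and one elementary counting estimate.

\subsection{The Klein-Gordon system}

We work under the assumptions of \cite{dSST25}, which we now list. A function on the torus $L\T^d$ is identified with its Fourier coefficients $(f(k))_{k\in\Z_L^d}$, where $\Z_L^d=L^{-1}\Z^d$. Given $m>0$, we set $\an k=\sqrt{m+|k|^2}$ and $\|f\|_{H^s}=\|\an k^sf\|_{\ell^2}$. We write $f^+=f$, $f^-(k)=\overline{f(-k)}$, and $\bar\eta=1-\eta$ for $\eta\in\{0,1\}$. For $r\in\{2,3\}$, a symbol $c(k_1,\dots,k_r)$ and $\iota\in\{\pm\}^r$, we define
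\begin{align*}
T_c(f_1,\dots,f_r)(k)&=L^{-\frac{(r-1)d}{2}}\sum_{k_1+\dots+k_r=k}c(k_1,\dots,k_r)\prod_{j=1}^rf_j(k_j),\\
\Om_\iota(k_1,\dots,k_r)&=\an{k_1+\dots+k_r}-\iota_1\an{k_1}-\dots-\iota_r\an{k_r}.
\end{align*}

\paragraph{The system.} The real-valued unknowns $u,v$ solve
\begin{equation}\label{KG}\tag{KG}
(\dr_t^2-\Delta+m)u=\e(2\pi)^{-\frac d2}T_{Q^0}(v,v),\qquad(\dr_t^2-\Delta+m)v=\e(2\pi)^{-\frac d2}T_{Q^1}(u,u).
\end{equation}
The symbols $Q^\eta\in W^{1,\infty}(\R^d\times\R^d)$ are symmetric, satisfy $Q^\eta(-\xi_1,-\xi_2)=\overline{Q^\eta(\xi_1,\xi_2)}$, and
\begin{equation}\label{null}
Q^\eta(\xi,-\xi)=0.
\end{equation}

\paragraph{The initial data.} The vectors $\mu_k=(\mu^0_k,\mu^1_k)\in\mathbb C^2$, $k\in\Z_L^d$, are independent centred Gaussians with
\[
\E\big(\mu^\eta_k\mu^{\eta'}_k\big)=0,\qquad\E\big(\mu_k^\eta\overline{\mu_k^{\eta'}}\big)=M^{\eta,\eta'}(k).
\]
The matrix $M$ is Hermitian, and its entries belong to $W^{1,\infty}(\R^d)\cap W^{1,1}(\R^d)$ and vanish outside $B(0,R)$.

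\paragraph{First order formulation.} With $H=\sqrt{m-\Delta}$, let $X^0=e^{itH}(Hu+i\dr_tu)$ and $X^1=e^{itH}(Hv+i\dr_tv)$. The Cauchy problem for \eqref{KG} is
\begin{equation}\label{first order}
\dr_tX^\eta=i\e\sum_{\iota\in\{\pm\}^2}T_{q^\eta e^{it\Om_\iota}}(X^{\bar\eta,\iota_1},X^{\bar\eta,\iota_2}),\quad X(0)=\mu,\qquad q^\eta(k_1,k_2)=\frac{Q^\eta(k_1,k_2)}{4(2\pi)^{\frac d2}\an{k_1}\an{k_2}},
\end{equation}
where $X^{\eta,\pm}$ stands for $(X^\eta)^\pm$.

\paragraph{Normal form.} Set $\Gamma_\pm(a,b)=m+2(a\cdot b\mp\an a\an b)$ and
\[
q^\eta_\pm(k_1,k_2,k_3)=\frac{4\an{k_1+k_3}}{\Gamma_\pm(k_1+k_2+k_3,k_2)}\,q^{\bar\eta}(k_1,k_3)\,q^\eta(k_1+k_3,k_2).
\]
For pairs $f_j=(f_j^0,f_j^1)$ we define
\begin{align*}
B_t(f_1,f_2)^\eta&=\sum_{\iota\in\{\pm\}^2}T_{b}(f_1^{\bar\eta,\iota_1},f_2^{\bar\eta,\iota_2}),&b&=\e\,q^\eta\,\Om_\iota^{-1}e^{i\e^{-2}t\Om_\iota},\\
C_t(f_1,f_2,f_3)^\eta&=\sum_{\iota\in\{\pm\}^3}T_{c}(f_1^{\eta,\iota_1},f_2^{\bar\eta,\iota_2},f_3^{\eta,\iota_3}),&c&=-i\,q^\eta_{\iota_2}e^{i\e^{-2}t\Om_\iota},
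\end{align*}
and, if the $f_j$ depend on time,
\[
\bB(f_1,f_2)(t)=\Big[B_\tau(f_1(\tau),f_2(\tau))\Big]_{\tau=0}^{\tau=t},\qquad\bC(f_1,f_2,f_3)(t)=\int_0^tC_\tau(f_1(\tau),f_2(\tau),f_3(\tau))\,\d\tau.
\]
One integration by parts in time turns \eqref{first order} into
\begin{equation}\label{NF}
Z=\mu+\bB(Z,Z)+\bC(Z,Z,Z),\qquad Z(t)=X(\e^{-2}t).
\end{equation}
This is the equation to which the theorem of \cite{dSST25} refers, written in the slow time and with the initial condition $Z(0)=\mu$ built in. We measure its symbols with the norm $|c|_*=\sup\big(|c|\prod_j\an{k_j}^{1/2}\big)$.

\begin{lemma}\label{lem symbols}
We have $|\Gamma_\pm|\geq m$. The norms $|\cdot|_*$ of the symbols of $B_t$, $B_t-B_{t'}$ and $C_t$ are respectively $O(\e)$, $O(\e^{1/2}|t-t'|^{1/4})$ and $O(1)$. All these symbols vanish when $\sum_jk_j=0$.
\end{lemma}

\begin{proof}
Cauchy--Schwarz in $\R^{d+1}$ gives $m+|a\cdot b|\leq\an a\an b$. Hence $|\Gamma_\pm|\geq m$ and $|q_\pm^\eta|\lesssim\prod_j\an{k_j}^{-1}$. For $r=2$,
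\[
\Om_\iota\,(\Om_\iota+2\iota_1\an{k_1})=(\an{k_1+k_2}-\iota_2\an{k_2})^2-\an{k_1}^2=\Gamma_{\iota_2}(k_1+k_2,k_2).
\]
Whether or not $|\Om_\iota|\leq\an{k_1}$, we get $|\Om_\iota|\geq m/(3\an{k_1})$. The same holds with $k_2$, so $|q^\eta/\Om_\iota|_*\lesssim1$. It follows that the symbols of $B_t-B_{t'}$ have norm $\lesssim\e\min(1,\e^{-2}|t-t'|)\leq\e^{1/2}|t-t'|^{1/4}$. The last claim follows from \eqref{null}.
\end{proof}

\subsection{Statement of the main theorem}

The effective system of \cite{dSST25} is
\begin{equation}\label{system}
\left\{
\begin{aligned}
\dr_t\rho^0(t,\xi)&=4\rho^0(t,\xi)\int_{\R^d}\Im\big(N^0(\xi,\zeta)\overline{\rho^\times(t,\zeta)}\big)\,\d\zeta,\\
\dr_t\rho^1(t,\xi)&=4\rho^1(t,\xi)\int_{\R^d}\Im\big(N^1(\xi,\zeta)\rho^\times(t,\zeta)\big)\,\d\zeta,\\
\dr_t\rho^\times(t,\xi)&=2i\rho^\times(t,\xi)\int_{\R^d}\big(P_+(\xi,\zeta)\overline{\rho^\times(t,\zeta)}+P_-(\xi,\zeta)\rho^\times(t,\zeta)\big)\,\d\zeta,
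\end{aligned}
\right.
\end{equation}
with initial value $(M^{0,0},M^{1,1},M^{0,1})$ and kernels
\[
N^\eta(\xi,\zeta)=q_+^\eta(\xi,\zeta,-\zeta)-\overline{q_-^\eta(\xi,-\zeta,\zeta)},\qquad P_\pm(\xi,\zeta)=\overline{q^1_\pm(\xi,\pm\zeta,\mp\zeta)}-q^0_\pm(\xi,\pm\zeta,\mp\zeta).
\]
Write $\rho^{\eta,\eta}=\rho^\eta$, $\rho^{0,1}=\rho^\times$, $\rho^{1,0}=\overline{\rho^\times}$, and introduce
\begin{align}
V^\eta(t,\xi)&=\int_{\R^d}\big(q_+^\eta(\xi,\zeta,-\zeta)\rho^{\bar\eta,\eta}(t,\zeta)+q_-^\eta(\xi,-\zeta,\zeta)\rho^{\eta,\bar\eta}(t,\zeta)\big)\,\d\zeta,\label{def V}\\
Y^\eta(t,k)&=\exp\Big(-2i\int_0^tV^\eta(\tau,k)\,\d\tau\Big)\mu_k^\eta.\label{def Y}
\end{align}

\begin{theorem}\label{main theorem}
Let $d\geq1$, $s>\frac d2$, $\beta>0$ and $A>0$. There are $\de_0,L_0>0$ with the following properties, for all $0<\de\leq\de_0$ and $L\geq L_0$, where $\e=L^{-1/\beta}$ and $\theta=\max(\e,L^{-1})$.
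\begin{itemize}
\item[(i)] For $\mu$ in a set $\mathcal E_{L,A}$ of probability larger than $1-L^{-A}$, equation \eqref{NF} has exactly one solution with $X^\eta\in\mathcal C([0,\de\e^{-2}],H^s(L\T^d))$.
\item[(ii)] System \eqref{system} has exactly one solution in $\mathcal C([0,\de],W^{1,\infty}(\R^d)\cap W^{1,1}(\R^d))$.
\item[(iii)] Uniformly in $L$, $t\in[0,\de]$, $k\in\Z_L^d$ and $\eta,\eta'\in\{0,1\}$,
\begin{align}
\E\Big(\one_{\mathcal E_{L,A}}\big|X^\eta(\e^{-2}t,k)-Y^\eta(t,k)\big|^2\Big)^{\frac12}&\lesssim\theta^{\frac1{10}},\label{main 1}\\
\Big|\E\Big(\one_{\mathcal E_{L,A}}X^\eta(\e^{-2}t,k)\overline{X^{\eta'}(\e^{-2}t,k)}\Big)-\rho^{\eta,\eta'}(t,k)\Big|&\lesssim\theta^{\frac1{10}}+L^{-\frac A2}.\label{main 2}
\end{align}
\end{itemize}
\end{theorem}

\paragraph{Comparison with the original statement.} Theorem 1.1 of \cite{dSST25} consists of (i), (ii) and the uniform convergence to zero of the left side of \eqref{main 2}. It is stated for $\beta>2$, and its proof uses $d\geq3$. These restrictions disappear here because we only need some power of $L$ from the oscillations, however small. The estimate \eqref{main 1} is what our argument gives first.

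\paragraph{Back to the Klein-Gordon system.} Equation \eqref{first order} is an ordinary differential equation in $H^s$, and its maximal solution satisfies \eqref{NF}. The uniqueness in (i) is proved on every subinterval starting at $0$. On $\mathcal E_{L,A}$ this maximal solution therefore agrees with ours, and exists up to time $\de\e^{-2}$.

\subsection{Sketch of proof}

The proof occupies four sections.
\begin{itemize}
\item Section \ref{section gaussian} contains the two probabilistic lemmas. The first says that a multilinear expression in random vectors with bounded derivatives is, after Wick ordering, no larger than the same expression in independent white noises. The second bounds Gaussian matrices.
\item In Section \ref{section series} we estimate the derivative $DZ_n$, with respect to the data, of the term of degree $n$ in the Dyson series. By the Leibniz rule, the main task is to bound operators like $\int C_\tau(Z_{n_1},Z_{n_2},\cdot)\,\d\tau$. The first lemma replaces $Z_{n_1},Z_{n_2}$ by white noises, at the cost of the norms of $DZ_{n_1},DZ_{n_2}$. Thus the same random matrix governs all orders. At a fixed time our bound on its norm is $\ln L$, which would force $\de\lesssim1/\ln L$. After averaging over a time interval of length $\e$, the second lemma bounds it by a constant.
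\item In Section \ref{section fixed point} we solve for the remainder. Here the bound $\ln L$ suffices: Gr\"onwall's argument loses a fixed power of $L$, while the truncation error is an arbitrarily large negative power.
\item In Section \ref{section resonant} the first lemma shows that the Wick ordered part of the cubic term is negligible. What is left is a mean-field equation, which $Y$ solves approximately.
\end{itemize}

\paragraph{Notations.} Throughout, $L$ is large, $\de\leq1$, and
\[
N=\lceil\ln L\rceil,\qquad p_L=(\lceil A\rceil+4d+24)N.
\]
Implicit constants depend only on $d,m,s,\beta,A,R,Q^\eta,M$. We write $|\cdot|$ for the norm of a finite-dimensional space, and matrices carry the operator norm between Euclidean spaces. The operator norm on $H^s$ is $\|\cdot\|_{\op}$. All $L^p$ norms are taken over the probability space.

\section{Gaussian estimates}\label{section gaussian}

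Let $g$ be a standard real Gaussian vector of finite dimension, and let $D$ be the differential with respect to $g$. A \emph{white noise} on a finite set $I$ is a family $\ga=(\ga(k))_{k\in I}$ of independent standard complex Gaussians, so that $\E|\ga(k)|^2=1$. The white noises $\ga,\ga_1,\ga_2,\ga_3$ below are independent of each other and of $g$.

\subsection{Comparison with white noise}

For centred random variables $x,y,z$, not necessarily Gaussian, the Wick products are
\begin{equation}\label{def wick}
\wick{x}=x,\qquad\wick{xy}=xy-\E(xy),\qquad\wick{xyz}=xyz-x\E(yz)-y\E(xz)-z\E(xy)-\E(xyz).
\end{equation}
If $\Theta$ is a complex multilinear map, $\wick{\Theta(f_1,\dots,f_r)}$ is obtained by expanding $\Theta(f_1,\dots,f_r)$ in coordinates and replacing each product by its Wick product.

\begin{lemma}\label{lem wick}
Let $r\leq3$ and let $f_j\in\ell^2(I_j)$, $1\leq j\leq r$, be centred polynomial functions of $g$, the sets $I_j$ being finite. Let $\Theta$ be $r$-linear with values in a finite-dimensional normed space. If $\frac1p=\sum_j\frac1{p_j}\leq1$ and $\max_jp_j\leq p_*<\infty$, then
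\[
\|\wick{\Theta(f_1,\dots,f_r)}\|_{L^p}\lesssim\|\Theta(\ga_1,\dots,\ga_r)\|_{L^{p_*}}\prod_{j=1}^r\|Df_j\|_{L^{p_j}},
\]
with a universal constant.
\end{lemma}

\begin{proof}
Let $g'$ be an independent copy of $g$ and $g_\phi=g\sin\phi+g'\cos\phi$. For each $\phi$, the pair $(g_\phi,\dr_\phi g_\phi)$ has the law of $(g,g')$. If $F$ is a centred polynomial, Jensen's inequality and the identity $F(g)-F(g')=\int_0^{\pi/2}DF(g_\phi)\dr_\phi g_\phi\,\d\phi$ give the Maurey--Pisier inequality
\begin{equation}\label{MP}
\|F(g)\|_{L^p}\leq\|F(g)-F(g')\|_{L^p}\leq\tfrac\pi2\|DF(g)g'\|_{L^p}.
\end{equation}
Next, let $U$ be a deterministic real-linear map into $\ell^2(I)$. The real covariance of $Ug'$ is at most $|U|^2\mathrm{Id}$, which is that of $\sqrt2|U|\ga$. The latter vector thus has the law of $Ug'$ plus an independent centred Gaussian. By Jensen's inequality, for every deterministic linear map $\Psi$,
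\begin{equation}\label{contraction}
\|\Psi Ug'\|_{L^p}\leq\sqrt2\,|U|\,\|\Psi\ga\|_{L^p}.
\end{equation}

Take $F=\wick{\Theta(f_1,\dots,f_r)}$, which is centred. For a deterministic $h$, let $\Psi_jh$ be the result of putting $h$ in the $j$-th slot of $\Theta$ and Wick ordering the other $r-1$ arguments (so $\Psi_1=\Theta$ if $r=1$). Differentiating \eqref{def wick} gives $DF=\sum_j\Psi_jDf_j$. By \eqref{MP}, and \eqref{contraction} at fixed $g$,
\[
\|F\|_{L^p}\lesssim\sum_j\big\||Df_j|\,|\Psi_j\ga_j|\big\|_{L^p}.
\]
If $r=1$, the two factors are independent and we are done. If $r\geq2$, H\"older's inequality bounds the $j$-th term by $\|Df_j\|_{L^{p_j}}\|\Psi_j\ga_j\|_{L^{p'}}$, where $\frac1{p'}=\frac1p-\frac1{p_j}$. We apply the case $r-1$ at fixed $\ga_j$, then integrate in $\ga_j$ using $p'\leq p_*$.
\end{proof}

\subsection{A matrix Khintchine inequality}

The choice $\lambda=e$ in the next lemma gives the usual inequality, with its loss of $\sqrt{\ln n_0}$. The loss disappears if $\lambda$ can be taken to be a power of $n_0$, that is, if one variance is polynomially smaller than the other.

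\begin{lemma}\label{lem khintchine}
Let $G=\sum_{k\in I}\ga(k)G_k$, where the $G_k$ are deterministic matrices with at most $n_0$ rows and columns. Let $\si,\si'$ be the numbers $|\sum_kG_k^*G_k|^{1/2}$ and $|\sum_kG_kG_k^*|^{1/2}$, in either order. For all integers $p\geq1$ and all $\lambda>1$,
\[
\|G\|_{L^{2p}}\leq n_0^{\frac1{2p}}\Big(1+\frac p{\ln\lambda}\Big)^{\frac12}\max(\si,\lambda\si').
\]
\end{lemma}

\begin{proof}
After rescaling, and taking adjoints if needed, we may assume $|\sum G_k^*G_k|\leq1$ and $|\sum G_kG_k^*|\leq\lambda^{-2}$. Let $E_n=\E\tr(G^*G)^n$, so that $E_1\leq n_0$. For $n\geq1$, we expand the first factor $G^*$ in $E_{n+1}$ and use the Gaussian integration by parts $\E(\overline{\ga(k)}F)=\E(\dr F/\dr\ga(k))$:
\[
E_{n+1}=\sum_{l=0}^n\E\sum_k\tr\big(G_k^*(GG^*)^lG_k(G^*G)^{n-l}\big).
\]
Let $(e_a)$ and $(e'_b)$ be orthonormal eigenbases of $GG^*$ and $G^*G$, with eigenvalues $x_a$ and $y_b$. The weights $w_{ab}=\sum_k|e_a^*G_ke_b'|^2$ satisfy $\sum_aw_{ab}\leq1$ and $\sum_bw_{ab}\leq\lambda^{-2}$. By H\"older's inequality, the sum over $k$ above is
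\[
\sum_{a,b}w_{ab}\,x_a^ly_b^{n-l}\leq\Big(\sum_{a,b}w_{ab}\,x_a^n\Big)^{\frac ln}\Big(\sum_{a,b}w_{ab}\,y_b^n\Big)^{1-\frac ln}\leq\lambda^{-\frac{2l}n}\tr(G^*G)^n.
\]
Since $\sum_{l\geq0}\lambda^{-2l/n}\leq1+\frac n{2\ln\lambda}$, we obtain $\E|G|^{2p}\leq E_p\leq n_0(1+p/\ln\lambda)^p$.
\end{proof}

\section{Convergence of the series}\label{section series}

Only the law of $\mu$ matters, so we take $\mu_k=M(k)^{1/2}(g_k^{(1)}+ig_k^{(2)})/\sqrt2$, where the vectors $g_k^{(1)},g_k^{(2)}\in\R^2$, $|k|\leq R$, make up $g$. The Dyson series of \eqref{NF}, indexed by the degree in $\mu$, is given by $Z_1=\mu$ and, for $n\geq2$,
\begin{equation}\label{dyson}
Z_n=\sum_{n_1+n_2=n}\bB(Z_{n_1},Z_{n_2})+\sum_{n_1+n_2+n_3=n}\bC(Z_{n_1},Z_{n_2},Z_{n_3}).
\end{equation}
The term $Z_n$ is supported in $|k|\leq nR$. The truncated series and its error are
\begin{equation}\label{def W S}
W=\sum_{n=1}^NZ_n,\qquad S=\mu+\bB(W,W)+\bC(W,W,W)-W.
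\end{equation}

For $a\in\Z^d$, let $\Box_a$ be the set of $k\in\Z_L^d$ whose coordinates round to those of $a$, ties being rounded towards zero. These cubes partition $\Z_L^d$, contain $O(L^d)$ points each, and satisfy $\Box_{-a}=-\Box_a$. Let $\Pi_a$ be the multiplication by $\one_{\Box_a}$.

\begin{definition}
A \textbf{field} is a finitely supported family $(f(k))_{k\in\Z_L^d}$ of polynomials in $\mu,\bar\mu$ such that $\E f(0)=0$ and such that, for all $y\in\R^d$, the substitution $\mu_\ell\mapsto e^{i\ell\cdot y}\mu_\ell$ multiplies $f(k)$ by $e^{ik\cdot y}$. For fields, and for fields depending on $t\in[0,\de]$, we set respectively
\[
\|f\|_p=\sum_{a\in\Z^d}\an a^s\|D\Pi_af\|_{L^p},\qquad\tn f_p=\sup_t\|f(t)\|_p+\sup_{t\neq t'}\frac{\|f(t)-f(t')\|_p}{|t-t'|^{1/4}}.
\]
The norm of a pair of fields is the sum of the two norms.
\end{definition}

If $f$ is a field, so is $f^-$, with the same norms. The operator $T_c$ sends fields to fields if $c$ vanishes when $\sum k_j=0$. By Lemma \ref{lem symbols}, $Z_n(t)$, $W(t)$ and $S(t)$ are thus pairs of fields. Since the above substitution preserves the law of $\mu$, any two fields $f,h$ satisfy
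\begin{equation}\label{stationary}
\E f(k)=0\quad\text{for all }k,\qquad\E\big(f(k)h(k')\big)=0\quad\text{if }k+k'\neq0.
\end{equation}
Moreover, Lemma \ref{lem wick} with $r=1$ gives, for $k\in\Box_a$ and $2\leq p\leq p_L$,
\begin{equation}\label{poincare}
\|f(k)\|_{L^2}\lesssim\|D\Pi_af\|_{L^2},\qquad\big\|\|f\|_{H^s}\big\|_{L^p}\lesssim L^d\|f\|_p.
\end{equation}
For the second bound we used that a white noise on $\Box_a$ has $L^p$ norm $\lesssim\sqrt pL^{d/2}\lesssim L^d$.

The rest of this section is devoted to the following estimate.

\begin{prop}\label{prop series}
For every $K\geq3$ there are $\de_0,L_0>0$ such that, if $\de\leq\de_0$ and $L\geq L_0$,
\[
\sum_{n=1}^NK^{n-1}\tn{Z_n}_{p_L/n}\lesssim1,\qquad\tn S_{p_L/(3N)}\lesssim K^{-N}.
\]
The implicit constants do not depend on $K$.
\end{prop}

\subsection{A counting estimate}

Fix a product of cubes $\Box=\Box_{a_1}\times\dots\times\Box_{a_r}$. For a nonempty $J\subset\{1,\dots,r\}$, written as a string of digits, let
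\[
\si_J(c)^2=\sup_{\ell\in\Z_L^d}\;L^{-(r-1)d}\sum_{\substack{(k_1,\dots,k_r)\in\Box\\ \sum_{j\in J}k_j=\ell}}|c(k_1,\dots,k_r)|^2.
\]
The sum has $O(L^{(r-1)d})$ terms, so $\si_J(c)\lesssim\sup_\Box|c|$.

We call a trilinear symbol \emph{averaged} if it vanishes unless $\max_j|k_j|\leq RN$, and satisfies $|c|\leq\min(1,\e/|\Om_\iota|)$ for some $\iota$. This class is stable under permutations of the variables. The reason for the name is that, on functions supported in $|k|\leq RN$, the symbols of $\e^{-1}\int_t^{t+\e}C_\tau\,\d\tau$ are bounded multiples of averaged symbols.

\begin{lemma}\label{lem counting}
Let $c$ be averaged, $c'=c\,\one_{|k_2+k_3|\geq\theta^{1/4}}$ and $c''=c-c'$. Then
\[
\si_3(c')+\si_{23}(c')+\si_{123}(c')\lesssim\theta^{\frac1{10}},\qquad\si_3(c'')+\si_{13}(c'')+\si_{123}(c'')\lesssim\theta^{\frac1{10}}.
\]
\end{lemma}

\begin{proof}
We may assume $|a_j|\lesssim N$ for all $j$, since otherwise $c=0$ on $\Box$. For $c''$, we sum over $(k_1,k_2)$ if $J=3$, and over $(k_3,k_2)$ if $J=13$ or $123$. Once the first variable is fixed, $k_2$ lies in a ball of radius $\theta^{1/4}\geq L^{-1}$. Hence $\si_J(c'')^2\lesssim\theta^{1/4}$.

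For $c'$, we claim that if $|a|\lesssim N$, $\theta^{1/4}\leq|\ell|\lesssim N$, $y\in\R$ and $\psi_\pm(k)=\an k\pm\an{k-\ell}$, then
\begin{equation}\label{sublevel}
L^{-d}\,\#\big\{k\in\Box_a:|\psi_\pm(k)-y|\leq\theta^{\frac12}\big\}\lesssim N^3\theta^{\frac14}.
\end{equation}
As $\psi_\pm$ is $2$-Lipschitz and $L^{-1}\leq\theta^{1/2}$, the left side is at most the volume of a set $\{|k-a|\lesssim1,\ |\psi_\pm-y|\lesssim\theta^{1/2}\}$ in $\R^d$. The Hessian of $\an k$ is at least $m\an k^{-3}$. So, in the direction $\ell/|\ell|$ and for $|k-a|\lesssim1$, the second derivative of $\psi_+$ is $\gtrsim N^{-3}$ and the first derivative of $\psi_-$ is $\gtrsim N^{-3}|\ell|$. Each line in this direction therefore meets the set in measure $\lesssim(N^3\theta^{1/2})^{1/2}$, respectively $\lesssim N^3\theta^{1/2}/|\ell|$. Fubini's theorem gives \eqref{sublevel}.

Now $|c'|^2\leq\theta+\one_{|\Om_\iota|\leq\theta^{1/2}}$. If $J=23$ or $123$, fix $k_1$. Then $\ell=k_2+k_3$ is fixed and $\Om_\iota$ is, up to a sign and an additive constant, $\psi_\pm(k_2)$. If $J=3$, fix $k_2$. Then $\ell=-(k_2+k_3)$ is fixed and $\Om_\iota$ is in the same way $\psi_\pm(k_1)$. In both cases $c'=0$ unless $|\ell|\geq\theta^{1/4}$, and \eqref{sublevel} yields $\si_J(c')^2\lesssim\theta+N^3\theta^{1/4}\lesssim\theta^{1/5}$.
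\end{proof}

\subsection{Multilinear estimates}

We first bound the operators obtained by freezing all arguments of $T_c$ but one. We leave the last slot free; the other cases follow by permuting the variables.

\begin{lemma}\label{lem block}
For $j<r$, let $f_j$ be a field supported in $\Box_{a_j}$ and let $2\leq p_j\leq p_L$. If $\frac1p=\sum_{j<r}\frac1{p_j}$, then
\[
\|T_c(f_1,\dots,f_{r-1},\Pi_{a_r}\cdot)\|_{L^p}\lesssim N\sup_\Box|c|\,\prod_{j<r}\|Df_j\|_{L^{p_j}}.
\]
If $r=3$ and $c$ is averaged, the factor $N\sup_\Box|c|$ can be omitted.
\end{lemma}

\begin{proof}
If $r=3$, then by \eqref{stationary} the expectation of the operator is diagonal, with entries
\[
L^{-d}\sum_\zeta c(\zeta,-\zeta,k)\,\E\big(f_1(\zeta)f_2(-\zeta)\big),\qquad k\in\Box_{a_3}.
\]
By \eqref{poincare} they are $\lesssim\sup_\Box|c|\,\|Df_1\|_{L^2}\|Df_2\|_{L^2}$. In view of Lemma \ref{lem wick}, it thus suffices, for both values of $r$, to bound $G=T_c(\ga_1,\dots,\ga_{r-1},\Pi_{a_r}\cdot)$ in $L^{2p_L}$, where $\ga_j$ is a white noise on $\Box_{a_j}$.

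Consider the array $\mathcal T=L^{-(r-1)d/2}\,c\,\one_{k_0=k_1+\dots+k_r}$, with $(k_1,\dots,k_r)\in\Box$ and $k_0\in\Box_{a_1}+\dots+\Box_{a_r}$. Let $|\mathcal T|_J$ be its norm as a matrix with columns indexed by $(k_j)_{j\in J}$ and rows by the other variables. On nonzero entries, the sum $\sum_{j\in J}k_j$ is determined by the column, and also by the row. The matrix is therefore block diagonal, and bounding each block by its Hilbert--Schmidt norm gives
\begin{equation}\label{flattening}
|\mathcal T|_J\leq\si_J(c).
\end{equation}
We use Lemma \ref{lem khintchine} with $p=p_L$ and $n_0\lesssim L^{2d}$, so that $n_0^{1/(2p_L)}\lesssim1$. The two numbers $\si,\si'$ in that lemma are the norms of the matrices obtained by attaching the summation index to the rows or to the columns. For $r=2$ and $\lambda=e$ we get $\|G\|_{L^{2p_L}}\lesssim\sqrt N(\si_2(c)+\si_{12}(c))$, which is enough.

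For $r=3$, let $\mathcal T'=\sum_{k_2}\ga_2(k_2)\mathcal T$, an array in $(k_0,k_1,k_3)$, and let $h=1+p_L/\ln\lambda$. We apply Lemma \ref{lem khintchine} in $\ga_1$ at fixed $\ga_2$, and then in $\ga_2$. With \eqref{flattening}, this gives
\begin{equation}\label{two steps}
\begin{aligned}
\|G\|_{L^{2p_L}}&\lesssim h^{\frac12}\Big(\big\||\mathcal T'|_{13}\big\|_{L^{2p_L}}+\lambda\big\||\mathcal T'|_{3}\big\|_{L^{2p_L}}\Big)\\
&\lesssim h\Big(\si_{13}(c)+\lambda\si_{123}(c)+\lambda\si_3(c)+\lambda^2\si_{23}(c)\Big).
\end{aligned}
\end{equation}
Taking $\lambda=e$ proves the first claim. If $c$ is averaged, we take $\lambda=\theta^{-1/20}$. This is a fixed positive power of $L$, so $h\lesssim1$. By Lemma \ref{lem counting}, the right side of \eqref{two steps} is bounded for $c'$. It is also bounded for $c''$, once the roles of $\ga_1$ and $\ga_2$ are exchanged.
\end{proof}

\begin{corollary}\label{coro multilinear}
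Let $f_j$ be fields, let $2\leq p_j\leq p_L$, and let $c$ vanish when $\sum k_j=0$.
\begin{itemize}
\item[(i)] If $\frac1p=\sum_{j\leq r}\frac1{p_j}\leq1$, then $\|T_c(f_1,\dots,f_r)\|_p\lesssim N|c|_*\prod_{j\leq r}\|f_j\|_{p_j}$. If $c$ is averaged, the factor $N|c|_*$ can be omitted.
\item[(ii)] If $\frac1p=\sum_{j<r}\frac1{p_j}\leq\frac1{2d+1}$, then $\big\|\|T_c(f_1,\dots,f_{r-1},\cdot)\|_{\op}\big\|_{L^p}\lesssim N|c|_*\prod_{j<r}\|f_j\|_{p_j}$, and likewise for the other slots.
\end{itemize}
\end{corollary}

\begin{proof}
The norms $\|\cdot\|_{p_j}$ are sums over cubes, so we may assume that each given $f_j$ is supported in one cube $\Box_{a_j}$. When all $r$ arguments are so localized, the output is supported where $|k-\sum a_j|\lesssim1$, and there $\an k\lesssim\prod\an{a_j}$. Point (i) now follows from the Leibniz rule $DT_c(f_1,\dots,f_r)=\sum_jT_c(f_1,\dots,Df_j,\dots,f_r)$, H\"older's inequality and Lemma \ref{lem block}.

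For (ii), these supports have bounded overlap as $a_r$ varies, whence
\[
\|T_c(f_1,\dots,f_{r-1},\cdot)\|_{\op}\lesssim\Big(\prod_{j<r}\an{a_j}^s\Big)\sup_{a_r}|T_c(f_1,\dots,f_{r-1},\Pi_{a_r}\cdot)|.
\]
We bound the supremum by the $\ell^p$ norm in $a_r$ and use Lemma \ref{lem block}. Since $\sup_\Box|c|\lesssim|c|_*\an{a_r}^{-1/2}$ and $p\geq2d+1$, this $\ell^p$ norm is finite, uniformly in $p$.
\end{proof}

\subsection{Proof of Proposition \ref{prop series}}

\begin{proof}
Let $f_j$ be time-dependent pairs of fields supported in $|k|\leq RN$, with exponents as in Corollary \ref{coro multilinear}(i). That corollary and Lemma \ref{lem symbols} give
\begin{equation}\label{estim B}
\tn{\bB(f_1,f_2)}_p\lesssim N\e^{\frac12}\tn{f_1}_{p_1}\tn{f_2}_{p_2}.
\end{equation}
For the cubic term, assume $\tn{f_j}_{p_j}=1$ and let $t'<t$. Cut $[t',t]$ into intervals of length $\e$ and one shorter interval. The shorter one contributes $O(N\min(\e,t-t'))$ to $\|\int_{t'}^tC_\tau(f_1,f_2,f_3)\,\d\tau\|_p$. On each of the others, we replace the $f_j$ by their values at the left endpoint, with an error $O(\e\cdot N\e^{1/4})=O(\e)$. The symbols are then averaged, so the interval contributes $O(\e)$ in all. The total is $\lesssim(t-t')+N\min(\e,t-t')$, and therefore
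\begin{equation}\label{estim C}
\tn{\bC(f_1,f_2,f_3)}_p\lesssim\big(\de^{\frac34}+N\e^{\frac34}\big)\tn{f_1}_{p_1}\tn{f_2}_{p_2}\tn{f_3}_{p_3}.
\end{equation}

The map $D\mu$ is deterministic and bounded, and $\mu$ occupies $O(1)$ cubes. Hence $\tn\mu_{p_L}\leq\Lambda$ for a constant $\Lambda>0$. Choose $\kappa>0$ with $\kappa(4K\Lambda^2+8K^2\Lambda^3)\leq\Lambda$. Then choose $\de_0,L_0$ so that \eqref{estim B} and \eqref{estim C} hold with overall constant $\kappa$. Let $\Sigma_n=\sum_{j\leq n}K^{j-1}\tn{Z_j}_{p_L/j}$. In \eqref{dyson} the exponents $p_L/n_j$ combine to $p_L/n$, so for $n<N$
\[
\Sigma_{n+1}\leq\Lambda+\kappa\big(K\Sigma_n^2+K^2\Sigma_n^3\big).
\]
By induction, $\Sigma_N\leq2\Lambda$. Finally, $S$ is the sum of the terms $\bB(Z_{n_1},Z_{n_2})$ and $\bC(Z_{n_1},Z_{n_2},Z_{n_3})$ with all $n_j\leq N$ and $N<\sum n_j\leq3N$. The same computation gives $K^N\tn S_{p_L/(3N)}\leq\kappa(K\Sigma_N^2+K^2\Sigma_N^3)\leq\Lambda$.
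\end{proof}

\section{Fixed point argument}\label{section fixed point}

We now correct $W$ into an exact solution. The following proposition contains the first part of Theorem \ref{main theorem}.

\begin{prop}\label{prop fixed point}
There are $K\geq3$ and $\de_0,L_0>0$, admissible in Proposition \ref{prop series}, such that the following holds for $\de\leq\de_0$ and $L\geq L_0$. On a set $\mathcal E_{L,A}$ of probability larger than $1-L^{-A}$, equation \eqref{NF} has a unique solution $Z\in\mathcal C([0,\de],H^s)$, and $\sup_t\|Z(t)-W(t)\|_{H^s}\leq L^{-2d}$.
\end{prop}

\subsection{Linear estimates}

Let $B'(t)$ and $C'(t)$ be the differentials at $W(t)$ of $f\mapsto B_t(f,f)$ and $f\mapsto C_t(f,f,f)$.

\begin{lemma}\label{lem event}
In the setting of Proposition \ref{prop series}, and for $L$ large, there is a set $\mathcal E_{L,A}$ of probability larger than $1-L^{-A}$ on which
\[
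\sup_t\|W\|_{H^s}\lesssim L^d,\quad\sup_t\|S\|_{H^s}\lesssim L^{d+3}K^{-N},\quad\sup_t\|B'\|_{\op}\lesssim N\e^{\frac12},\quad\int_0^\de\|C'\|_{\op}\,\d t\lesssim N,
\]
with constants independent of $K$.
\end{lemma}

\begin{proof}
We recall Kolmogorov's argument. Let $F$ be a continuous process in a normed space, with $\|F(0)\|_{L^p}\leq1$ and $\|F(t)-F(t')\|_{L^p}\leq|t-t'|^{1/4}$ for some $p\geq8$. The largest increment of $F$ over the $2^j$ dyadic subintervals of $[0,\de]$ of generation $j$ has $L^p$ norm at most $2^{j/p-j/4}$. Summing over $j$ shows that $\sup_t\|F(t)\|$ is bounded in $L^p$ by a universal constant.

We combine this with Proposition \ref{prop series}, using \eqref{poincare} for the first two lines of the table below, and Corollary \ref{coro multilinear}(ii) and Lemma \ref{lem symbols} for the last two. For the last line, Minkowski's inequality replaces Kolmogorov's argument. Here $n,n'\leq N$, and the free slot is arbitrary.
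\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
\text{random variable}&\nu&\text{bound in }L^{p_L/\nu}\\\hline
\sup_t\|Z_n(t)\|_{H^s}&n&L^dK^{1-n}\\
\sup_t\|S(t)\|_{H^s}&3N&L^dK^{-N}\\
\sup_t\|B_t(Z_n(t),\cdot)\|_{\op}&n&N\e^{1/2}K^{1-n}\\
\int_0^\de\|C_t(Z_n(t),Z_{n'}(t),\cdot)\|_{\op}\,\d t&n+n'&NK^{2-n-n'}
\end{array}
\]
The exponents are admissible because $p_L/(3N)\geq8$ and $p_L/(2N)\geq2d+1$. By Markov's inequality, each of these $O(N^2)$ variables exceeds $e^\nu$ times its $L^{p_L/\nu}$ norm with probability at most $e^{-p_L}\leq L^{-A-1}$. Let $\mathcal E_{L,A}$ be the set where none does. Since $K\geq3>e$, the sums over $n$ and $n'$ are bounded, and $e^{3N}\lesssim L^3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop fixed point}}

\begin{proof}
We work on $\mathcal E_{L,A}$. Since $W(0)=\mu$, the function $Z=W+w$ solves \eqref{NF} if and only if $w(0)=0$ and
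\[
w=\Phi(w)\coloneqq S+\bB(W+w,W+w)-\bB(W,W)+\bC(W+w,W+w,W+w)-\bC(W,W,W).
\]
For $s>d/2$ we have $L^{-d/2}\|f\|_{\ell^1}\lesssim\|f\|_{H^s}$. By Young's inequality, $B_t$ and $C_t$ are thus bounded multilinear maps on $H^s$, uniformly in $t$ and $L$. On the ball of centre $W(t)$ and radius $L^{-2d}$, the differentials of $f\mapsto B_t(f,f)$ and $f\mapsto C_t(f,f,f)$ then differ from $B'(t)$ and $C'(t)$ by $O(L^{-d})$. For $L$ large, these two maps are therefore Lipschitz on that ball, with constants $\frac14$ and $\omega(t)=1+\|C'(t)\|_{\op}$. Set
\[
\|w\|_\omega=\sup_{t\leq\de}e^{-4\int_0^t\omega}\|w(t)\|_{H^s}.
\]
By Lemma \ref{lem event}, $e^{4\int_0^\de\omega}\leq L^{C_0}$ with $C_0$ independent of $K$. If $w,\tilde w$ vanish at $0$ and are bounded by $L^{-2d}$ in $H^s$, then
\begin{equation}\label{half}
\|\Phi(w)-\Phi(\tilde w)\|_\omega\leq\tfrac12\|w-\tilde w\|_\omega,
\end{equation}
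because $\int_0^t\omega(\tau)e^{4\int_0^\tau\omega}\,\d\tau\leq\frac14e^{4\int_0^t\omega}$. We now fix $K=e^{C_0+3d+4}$. For $L$ large, $\|\Phi(0)\|_\omega=\|S\|_\omega\leq\frac14L^{-C_0-2d}$. Hence $\Phi$ is a contraction of the set of continuous $w$ with $w(0)=0$ and $\|w\|_\omega\leq\frac12L^{-C_0-2d}$. Its fixed point $w$ satisfies $\sup_t\|w\|_{H^s}\leq\frac12L^{-2d}$, and is measurable in $\mu$ as the limit of the iterates of $0$.

Let $W+\tilde w$ be another solution on some $[0,\de']\subset[0,\de]$, and let $[0,t_*]$ be the largest subinterval on which $\|\tilde w\|_{H^s}\leq L^{-2d}$. The estimate \eqref{half}, applied on $[0,t_*]$, gives $\tilde w=w$ there. Thus $\|\tilde w(t_*)\|_{H^s}\leq\frac12L^{-2d}$, and $t_*=\de'$ by continuity.
\end{proof}

\section{The resonant system}\label{section resonant}

It remains to prove the last two parts of Theorem \ref{main theorem}. We solve \eqref{system} in Section \ref{section WP}, show in Section \ref{section mean field} that $W$ and $Y$ nearly satisfy the same equation, and compare them in Section \ref{section comparison}.

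\subsection{Analysis of the resonant system}\label{section WP}

In terms of \eqref{def V}, system \eqref{system} reads $\dr_t\rho^{\eta,\eta'}=-2i(V^\eta-\overline{V^{\eta'}})\rho^{\eta,\eta'}$. Any solution in the class of Theorem \ref{main theorem}(ii) thus satisfies
\begin{equation}\label{rho exp}
\rho^{\eta,\eta'}(t,\xi)=M^{\eta,\eta'}(\xi)\exp\Big(-2i\int_0^t\big(V^\eta-\overline{V^{\eta'}}\big)(\tau,\xi)\,\d\tau\Big),
\end{equation}
and vanishes outside $B(0,R)$. The kernels $q_\pm^\eta$ are bounded, and locally Lipschitz since $|\Gamma_\pm|\geq m$. The right side of \eqref{system} is therefore a bounded quadratic map on the closed subspace of $W^{1,\infty}\cap W^{1,1}$ formed by the functions vanishing outside $B(0,R)$. After decreasing $\de_0$, the Cauchy--Lipschitz theorem gives Theorem \ref{main theorem}(ii).

By \eqref{def Y} and \eqref{rho exp}, $Y(t)$ is a Gaussian pair of fields with $\|Y(t)\|_2\lesssim1$ and
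\begin{equation}\label{cov Y}
\E\big(Y^\eta(t,k)\overline{Y^{\eta'}(t,k)}\big)=\rho^{\eta,\eta'}(t,k),\qquad\E\big(Y^\eta(t,k)Y^{\eta'}(t,k')\big)=0.
\end{equation}

\subsection{The mean-field equation}\label{section mean field}

For a pair of fields $f$, let $\|f\|_\sharp=\sup_{\eta,k}\|f^\eta(k)\|_{L^2}$ and
\[
\cM_t(f)^\eta(k)=-2i\sum_{\iota\in\{\pm\}^3}f^{\eta,\iota_1}(k)\,L^{-d}\sum_{\zeta\in\Z_L^d}\big(q^\eta_{\iota_2}e^{i\e^{-2}t\Om_\iota}\big)(k,\zeta,-\zeta)\;\E\big(f^{\bar\eta,\iota_2}(\zeta)f^{\eta,\iota_3}(-\zeta)\big).
\]
Wick ordering each of the terms $T_c$ in $C_t$, we have
\begin{equation}\label{decomposition}
C_t(f,f,f)=\wick{C_t(f,f,f)}+\cM_t(f).
\end{equation}
Indeed, consider the four corrections in \eqref{def wick}. The full expectation vanishes because $C_t(f,f,f)$ is a pair of fields. By \eqref{stationary}, contracting the first and third factors forces $k_1+k_3=0$, where $q_\pm^\eta$ vanishes by \eqref{null}. The two other contractions are equal, since $q^\eta_\pm$ is symmetric in $k_1,k_3$, and they add up to $\cM_t(f)$.

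By \eqref{poincare}, both $\|f\|_\sharp$ and $L^{-d}\sum_k\|f^\eta(k)\|_{L^2}$ are $\lesssim\|f\|_2$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{M lipschitz}
\|\cM_t(f)-\cM_t(h)\|_\sharp\lesssim\pth{\|f\|_2+\|h\|_2}^2\|f-h\|_\sharp.
\end{equation}

\begin{prop}\label{prop mean field}
For $F=W$ and for $F=Y$ we have
\[
\sup_{t\leq\de}\Big\|F(t)-\mu-\int_0^t\cM_\tau(F(\tau))\,\d\tau\Big\|_\sharp\lesssim\theta^{\frac1{10}}.
\]
\end{prop}

\begin{proof}
\emph{The case of $W$.} We claim that a time-independent pair of fields $f$ supported in $|k|\leq RN$ satisfies
\begin{equation}\label{wick small}
\Big\|\e^{-1}\int_t^{t+\e}\wick{C_\tau(f,f,f)}\,\d\tau\Big\|_\sharp\lesssim\theta^{\frac1{10}}\|f\|_6^3.
\end{equation}
Fix the output frequency $k$, the signs and three cubes. The corresponding term is a bounded multiple of a Wick ordered scalar form $\Theta=T_c(\cdot,\cdot,\cdot)(k)$, with $c$ averaged. Integrating in one white noise at a time and using Minkowski's inequality, we bound $\|\Theta(\ga_1,\ga_2,\ga_3)\|_{L^6}$ by a constant times the $\ell^2$ norm of the coefficients of $\Theta$. That norm is at most $\si_{123}(c)\lesssim\theta^{1/10}$, by Lemma \ref{lem counting}. Lemma \ref{lem wick} with $p_j=6$, summed over the cubes, gives \eqref{wick small}.

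By \eqref{def W S} and \eqref{decomposition}, the quantity to be estimated is
\[
-S(t)+\bB(W,W)(t)+\int_0^t\wick{C_\tau(W(\tau),W(\tau),W(\tau))}\,\d\tau.
\]
Proposition \ref{prop series} gives $\tn W_6\lesssim1$ and $\|S(t)\|_\sharp\lesssim L^{-1}$. The second term is $O(N\e^{1/2})$ by \eqref{estim B}. In the integral, we cut $[0,t]$ into intervals of length $\e$, freeze $W$ on each of them, and discard the last shorter interval. By \eqref{decomposition}, Corollary \ref{coro multilinear}(i) and \eqref{M lipschitz}, the error is $O(N\e^{1/4})$. What remains is $O(\theta^{1/10})$ by \eqref{wick small}.

\emph{The case of $Y$.} By \eqref{cov Y}, only the signs with $\iota_3=-\iota_2$ contribute to $\cM_t(Y(t))$. For these, $\Om_\iota(k,\zeta,-\zeta)=(1-\iota_1)\an k$, so
\[
\cM_t(Y(t))^\eta(k)=-2iV_L^\eta(t,k)\Big(Y^\eta(t,k)+e^{2i\e^{-2}t\an k}\,Y^{\eta,-}(t,k)\Big),
\]
where $V_L^\eta$ is the Riemann sum over $\Z_L^d$ of the integral \eqref{def V}. Only $|k|\leq R$ matters. There the integrand is Lipschitz and compactly supported, uniformly in $t$ and $k$, so $V_L^\eta=V^\eta+O(L^{-1})$. As $\dr_tY^\eta=-2iV^\eta Y^\eta$, the first term integrates to $Y^\eta(t,k)-\mu_k^\eta+O(L^{-1})$ in $L^2$. The product $V_L^\eta Y^{\eta,-}$ and its time derivative are bounded in $L^2$. Since $\an k\geq\sqrt m$, an integration by parts shows that the second term integrates to $O(\e^2)$.
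\end{proof}

\subsection{Final comparison}\label{section comparison}

Proposition \ref{prop mean field} and \eqref{M lipschitz} give
\[
\|W(t)-Y(t)\|_\sharp\lesssim\theta^{\frac1{10}}+\int_0^t\|W(\tau)-Y(\tau)\|_\sharp\,\d\tau,
\]
so $\sup_t\|W(t)-Y(t)\|_\sharp\lesssim\theta^{1/10}$ by Gr\"onwall's lemma. On $\mathcal E_{L,A}$, Proposition \ref{prop fixed point} gives $|Z^\eta(t,k)-W^\eta(t,k)|\lesssim L^{-2d}$. This proves \eqref{main 1}.

By \eqref{main 1} and the Cauchy--Schwarz inequality, the expectation in \eqref{main 2} is within $O(\theta^{1/10})$ of $\E\big(\one_{\mathcal E_{L,A}}Y^\eta(t,k)\overline{Y^{\eta'}(t,k)}\big)$. The variables $Y^\eta(t,k)$ are bounded in $L^4$, so removing the indicator function costs $O(L^{-A/2})$. In view of \eqref{cov Y}, we obtain \eqref{main 2}, and Theorem \ref{main theorem} is proved.\qed

\end{document}
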